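# Voter criticality at the onset of cooperation in spatial voluntary public goods games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loners enable cooperators to persist in spatial public goods games once the multiplication factor exceeds a threshold $r_D$. Simulations have suggested that this transition is of Ising type. Here we prove that it is not. For the simulated parameters, and at every noise level when the loner's income is small, stationary states at distance $\delta$ from the threshold have the statistics of the planar voter model on length scales below $\delta^{-1/2}$. Correlations decay logarithmically, and the coarse-grained frequency of cooperators follows a Fisher–Wright law. The density of interfaces is at most of order $1/\ln(1/\delta)$, and the density of defectors touching another strategy vanishes faster than linearly. No mean-field closure or weak-selection limit is used.

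---

Cooperators pay for benefits that everybody enjoys, and their survival among free riders is a classic problem of biology and the social sciences [1]. In the public goods game (PGG) one remedy is to let players opt out. Cooperators $C$, defectors $D$ and loners $L$ then replace one another in a cycle [2].

Szabó and Hauert [3] simulated this game on the square lattice. They found all three strategies co-existing above $r_D=1+\sigma$, where $\sigma$ is the loner's income. As $\delta=r-r_D\to0$, defectors appeared to vanish linearly while cooperators and loners became equally frequent. The correlation length grew as $\xi\sim1/\delta$ and the fluctuations as $\chi\sim\delta^{-1.72}$. These exponents are close to the Ising values $\nu=1$ and $\gamma=7/4$, and the authors proposed a transition of Ising type. Related lattice games have been studied by simulation and pair approximation [4], but to our knowledge this proposal has not been settled.

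In this letter, we show that the transition is governed by the voter model [5]. Logarithmic correlations [6] and diffusive clustering [7] are known for that model, and its universality has been explored numerically [8]. Voter behavior also appears in the compulsory PGG at high noise [9], and rigorous perturbation theory treats lattice games under weak selection [10]. These approaches need all payoff differences to be small compared with the noise, whereas here defectors remain under strong selection. The main new step is an inequality showing that they are nevertheless too rare to alter the voter statistics.

We use the model of Ref. [3] on the infinite square lattice. Let $n_c$ and $n_d$ count the cooperators and defectors among a site $x$ and its four neighbors. The payoff is

$$
P(x)=\begin{cases} rn_c/(n_c+n_d)-1 & \text{for } C,\\ rn_c/(n_c+n_d) & \text{for } D,\\ \sigma & \text{for } L,\end{cases}\tag{1}
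$$

except that a solitary participant ($n_c+n_d=1$) earns $\sigma$. At unit rate each player $x$ picks a random neighbor $y$ and copies it with probability $W(P(y)-P(x))$, where

$$
W(g)=\frac1{1+e^{(\tau-g)/K}} .\tag{2}
$$

We write $w=W(0)$ and $h(g)=W(g)-W(-g)$. The function $h$ is odd and increasing.

Brackets denote averages in a translation invariant stationary state. Let $\phi(x)$ be $1$ for a cooperator and $0$ otherwise, and put $\rho=\langle\phi\rangle$ and $m=\rho(1-\rho)$. Define

$$
H(x)=\langle[\phi(0)-\phi(x)]^2\rangle,\qquad G(x)=\langle\phi(0)\phi(x)\rangle-\rho^2=m-\tfrac12H(x).
$$

The interface density $I$ is the average of $H$ over the four unit vectors. A defector is *exposed* if it has a neighbor of another strategy, and $b$ is the density of exposed defectors.

Let $\Delta$ be the generator of the simple random walk with unit jump rate, and $p_t$ its kernel. We use the standard facts [11]

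$$
\int_0^tp_s(0)\,ds=\frac{\ln t}{\pi}+O(1),\qquad a(x)\equiv\int_0^\infty[p_s(0)-p_s(x)]\,ds=\frac2\pi\ln|x|+O(1)
$$

for $t\ge1$ and $x\ne0$.

Our results hold in two parameter regions. The first is $0<\sigma<2/3$ with arbitrary $K>0$ and $\tau\ge0$. The second is an open neighborhood of $\sigma=1$, $K=\tau=0.1$, the values simulated in Ref. [3]. Below, $A$ stands for positive constants depending only on $\sigma$, $K$ and $\tau$. For sufficiently small $\delta>0$, every translation invariant stationary state has the following properties.

**(a)** Exposed defectors and interfaces obey

$$
\frac{\delta I}{A}\le b\le A\delta I,\qquad I\le\frac{2\pi m}{\ln(1/\delta)-A}.\tag{3}
$$

In particular, $b\le A\delta/\ln(1/\delta)$.

**(b)** For all $x$,

$$
|H(x)-I\,a(x)|\le A\,I\,|x|^2\,\delta\ln(1/\delta).\tag{4}
$$

Hence, for $1\le|x|\le[\delta\ln(1/\delta)]^{-1/2}$,

$$
G(x)=m-\frac I\pi\,[\ln|x|+O(1)]\ \ge\ m\left[1-\frac{2\ln|x|+A}{\ln(1/\delta)}\right].\tag{5}
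$$

**(c)** For $0<\alpha<1/2$, let $U_\alpha=\sum_yp_{\delta^{-2\alpha}}(y)\phi(y)$ be the frequency of cooperators coarse-grained over the length $\delta^{-\alpha}$. Every sequence of states with $\delta\to0$ has a subsequence along which each $U_\alpha$ converges in law to $Y(\ln(1/2\alpha))$. Here $Y$ is the Fisher–Wright diffusion $dY=\sqrt{Y(1-Y)}\,dB$, with an initial law that does not depend on $\alpha$.

The results also apply to long transients. Consider the time average over a run of duration $T$ from any translation invariant initial state. The mean drift of a bounded local observable is then $O(1/T)$ instead of zero. The proofs below therefore give all the statements, except the lower bound on $b$, whenever $T\ge1/(\delta I)$.

Let us begin with the upper bound on $b$. We construct a combination $F$ of local densities whose drift satisfies

$$
\frac{dF}{dt}\le A\,h(\delta)\,I-\frac bA .\tag{6}
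$$

Since the drift vanishes in a stationary state, this gives $b\le A\delta I$.

For this purpose we measure rates in units of $1/4$. Then $x$ invades a given neighbor $y$ at rate $W(P(x)-P(y))$, and the net flow across their bond is $h(P(x)-P(y))$. We write $C_{ijk}$ or $D_{ijk}$ for a player with $i$ cooperators, $j$ defectors and $k$ loners as neighbors. A defector is *isolated* if $j=0$ and a *leaf* if $j=1$. Let $\rho_{\rm iso}$ be the density of isolated defectors.

By translation invariance, each term of the drift may be assigned to any nearby site. We keep an account for each defector, which receives the terms from its own bonds. An isolated defector appears only when the defecting neighbor of a leaf changes strategy. This happens at rate at most $3$, and we charge it to the leaf. Isolation ends when the defector invades a neighbor or is itself invaded, and we credit these events to that defector.

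The remaining bonds join $C$ to $L$. If the cooperator also touches a defector, its payoff is at most $3r/4-1<\sigma$, so the flow is negative. Otherwise the flow is $h(\delta)$, or zero for a solitary cooperator. These bonds give the first term of Eq. (6). It remains to show that every exposed defector has a strictly negative account and that the other defectors have account zero.

For $\sigma<2/3$, take $F=M_C\rho+M_D\rho_D+\rho_{\rm iso}$, where $\rho_D$ is the frequency of defectors. On every $C$–$D$ bond the defector leads by at least $1-3r/5>0$. The accounts of exposed defectors are bounded as follows:

- A solitary defector has at most $-4w$.
- Any other defector without a cooperating neighbor has at most $-M_Dh(\sigma)+3$.
- A defector next to a cooperator has at most $-(M_C-M_D)\,h(1-3r/5)+3M_D+3$.

Choosing first $M_D$ and then $M_C$ large proves Eq. (6).

The simulated case $\sigma=1$, $K=\tau=0.1$ is harder, because cooperators gain ground along straight interfaces. Call a bond *flat* if it joins a $C_{310}$ to a $D_{130}$. Let $\rho_{\rm flat}$ be the number of flat bonds per site, and take

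$$
F=2\rho+\rho_D+\tfrac13(\rho_{\rm iso}+\rho_{\rm flat}).\tag{7}
$$

A $C$–$D$ bond then contributes $h(P_C-P_D)$, a $D$–$L$ bond $h(P_D-\sigma)$, and a $C$–$L$ bond $2h(P_C-\sigma)$. Each leaf is charged at most $1$.

We first set $r=2$. The payoffs are:

| Type | $C_{310}$ | $C_{211}$ | $C_{112}$ | $C_{220}$ | $C_{130}$ | other $C$ with $j\ge1$ |
|---|---|---|---|---|---|---|
| $P$ | $3/5$ | $1/2$ | $1/3$ | $1/5$ | $-1/5$ | $\le0$ |

| Type | $D_{0jk}$, $j\ge1$ | $D_{130}$ | $D_{121}$ | $D_{112}$ | $D_{220}$ | $D_{004},D_{103},D_{211}$ | $D_{202}$ | $D_{310},D_{301},D_{400}$ |
|---|---|---|---|---|---|---|---|---|
| $P$ | $0$ | $2/5$ | $1/2$ | $2/3$ | $4/5$ | $1$ | $4/3$ | $\ge6/5$ |

Equation (2) gives $w=0.2689$ and:

| $g$ | $1/15$ | $1/10$ | $1/5$ | $1/3$ | $2/5$ | $1/2$ | $3/5$ |
|---|---|---|---|---|---|---|---|
| $W(g)$ | 0.4174 | 0.5000 | 0.7311 | 0.9116 | 0.9526 | 0.9820 | 0.9933 |
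| $W(-g)$ | 0.1589 | 0.1192 | 0.0474 | 0.0130 | 0.0067 | 0.0025 | 0.0009 |

A loner turns into a cooperator at rate at most $4w<1.08$. A defector does so at rate below $0.74$: the rate is at most $W(1/5)$ if it has one cooperating neighbor, and at most $4W(-1/5)$ if it has several.

A flat bond is flanked by two parallel $C$–$D$ bonds, and it is destroyed if any of the six sites changes. For each of these three bonds, the two ends change at total rate above $0.778$. If the payoff difference is at least $1/5$ in modulus, this follows because $W(g)+W(-g)$ increases with $|g|$. If it is smaller, one end has a loner neighbor and payoff at most $2/3$, so it is invaded at rate at least $W(1/3)$. We may thus credit $\frac13\times3\times0.778$ to the defector of each flat bond.

A flat bond with cooperator $x$ and defector $y$ can be created in four ways. In each case the charge is one third of the rate.

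(*i*) The site $y$ turns into $D$. It has three defecting neighbors and one cooperating neighbor, so one flip creates at most one bond in this way. We charge the invading defector. If the invader is isolated, the charge cancels against its credit for ending isolation. Otherwise, an invaded cooperator must be a $C_{130}$, and the total for that bond is at most $-h(3/5)+1/3<-0.65$. A bond to a loner acquires at most $W(P_D-1)/3$.

(*ii*) A neighbor $v\ne x$ of $y$ turns into $D$. Before the flip, $x$ is a $C_{310}$ and $y$ is a $D_{220}$ or a $D_{121}$. We charge $y$. If $v$ is a cooperator with $j$ defecting neighbors, the charge is at most $j/3$.

If $v$ is a loner, consider its two neighbors that are diagonal to $y$. Each is either a cooperator adjacent to $x$ or adjacent to a defecting neighbor of $y$. Neither can therefore be an isolated defector, so each invades $v$ as a defector at rate at most $w$. The charge is at most $[1+2w+W(-1/2)]/3<0.514$.

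(*iii*) A neighbor $v\ne y$ of $x$ turns into $C$. Before the flip, $y$ is a $D_{130}$. We charge $y$ at most $0.36$ if $x$ is a $C_{211}$, and at most $0.25$ if $x$ is a $C_{220}$. In the first case $y$ also receives the term $-2h(1/2)$ from the $C$–$L$ bond of $x$, whose only defecting neighbor is $y$.

(*iv*) The site $x$ turns into $C$. If $x$ was a $D_{310}$, we charge it at most $0.25$. If $x$ was a loner, then $y$ was a $D_{031}$, and we charge $y$ at most $0.36$.

Adding these terms gives the following bounds for all fifteen types of defector.

| Defector | Upper bound on its account |
|---|---|
| $D_{040}$ | $0$ (no terms) |
| $D_{004}$ | $-4w/3<-0.35$ |
| $D_{103}$ | $-h(2/5)<-0.94$ |
| $D_{202}$ | $-2h(3/5)+2h(1/3)<-0.18$ |
| $D_{301}$, $D_{400}$ | $-3h(3/5)+1<-1.9$ |
| $D_{031}$; $D_{022}$; $D_{013}$ | $-0.99+0.36$; $\ -1.98$; $\ -2.97+1$ |
| $D_{112}$ | $-0.25-2(0.89)+1<-1$ |
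| $D_{211}$ | $-2(0.65)+w/3+1<-0.21$ |
| $D_{310}$ | $-3(0.65)+0.25+1=-0.7$ |
| $D_{220}$ with zero or two $C_{310}$ neighbors | $-2(0.65)+2W(1/5)/3<-0.8$ |
| $D_{220}$ with one $C_{310}$ neighbor | $-h(1/5)+\max\{\frac13-h(1/5),\ \frac43-h(3/5)\}<-0.34$ |
| $D_{121}$ | $h(1/10)-0.978+0.514<-0.08$ |
| $D_{130}$ next to $C_{310}$ | $h(1/5)-0.778<-0.09$ |
| $D_{130}$ next to $C_{211}$ | $h(1/10)+0.36-2h(1/2)<-1$ |
| $D_{130}$ next to $C_{220}$ | $-h(1/5)+0.25<-0.43$ |
| any other $D_{130}$ | $-h(1/15)<-0.25$ |

In the second row for $D_{220}$, the maximum distinguishes $j=1$ from $j\ge2$ for the other cooperator. For $j\ge2$ its payoff is at most $1/5$. Charges (*i*) and (*ii*) then sum to at most $4/3$, because (*i*) requires $j=3$.

Every exposed defector thus has an account below $-0.08$. Each account depends on finitely many sites and is continuous in $(r,\sigma,K,\tau)$, so it stays below $-0.04$ for nearby parameters. This proves Eq. (6). For small $\delta\le0$ the same accounts give $b=0$, so co-existence is impossible at and just below $r_D$.

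The lower bound on $b$ is simpler. Let $q\le4b$ be the density of cooperators next to a defector. Among the remaining cooperators with a loner neighbor, let $s_0$ be the density of solitary ones and $s_1$ that of the others. Returning to the original time unit, stationarity of $\rho$ gives $h(\delta)s_1/4\le q$.

A solitary cooperator disappears at rate at least $w$. It appears only when a cooperator with three loner neighbors loses its last co-player, so $ws_0\le s_1+q$. Therefore $I\le2(q+s_0+s_1)\le Ab/\delta$.

We now turn to the correlations. The variable $\phi(0)$ flips at rate

$$
f=\frac14\sum_{|y|=1}[\phi(y)-\phi(0)]^2\,W(P(y)-P(0)).
$$

Replacing $W$ by $w$ gives the voter rate $f_0$. A bond in this sum has payoff difference $0$ or $\pm\delta$ unless its cooperator touches a defector. In that case one of the 13 sites within two steps of the origin is an exposed defector. Since $W'\le1/(4K)$,

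$$
\frac{\langle|f-f_0|\rangle}{w}\le\frac1w\left(\frac{\delta I}{4K}+13b\right).\tag{8}
$$

Let $\varepsilon>0$ be any upper bound for the left-hand side. By Eq. (6) we may take $\varepsilon=A\delta I$. If $I=0$, all claims in (a) and (b) are already clear.

For $x\ne0$ the voter rates give $H(x)$ the drift $2w\Delta H(x)$, and the true drift differs from this by at most $2w\varepsilon$. Also $\Delta H(0)=I$. Stationarity therefore implies

$$
\Delta H=I\,\mathbf 1_{\{0\}}+u,\qquad |u|\le\varepsilon,
$$

where $H$ and $u$ are even functions. Integrating along the random walk yields

$$
H(x)=(p_t*H)(x)-I\int_0^tp_s(x)\,ds-\int_0^t(p_s*u)(x)\,ds.\tag{9}
$$

At $x=0$ the left-hand side vanishes. Moreover,

$$
(p_t*H)(0)=2m-2\,\mathrm{Var}\Big[\sum_yp_{t/2}(y)\phi(y)\Big]\le2m .
$$

It follows that

$$
I\int_0^tp_s(0)\,ds\le2m+\varepsilon t.\tag{10}
$$

Taking $t=1/\delta$ completes the proof of (a).

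For (b), subtract Eq. (9) at the origin from Eq. (9) at $x$. For an even function this difference is half the centered second difference with step $x$. We use the standard bounds [11]

$$
\|p_s(\cdot+x)-p_s\|_1\le A|x|/\sqrt s,\qquad \|p_s\|_\infty\le A/s .
$$

Writing $p_s$ as a convolution shows that its second difference is at most $A|x|^2/s$ in $\ell^1$ and at most $A|x|^2/s^2$ in $\ell^\infty$. The triangle inequality also gives $|H(y+x)-H(y)|\le H(x)\le2I|x|_1$.

For $t\ge1$, the first term of Eq. (9) thus contributes at most $AI|x|^2/\sqrt t$. The second contributes $Ia(x)$, up to an error $AI|x|^2/t$. The third contributes at most $A\varepsilon|x|^2(1+\ln t)$. Choosing $t=\max\{1,(I/\varepsilon)^2\}$, we obtain

$$
|H(x)-Ia(x)|\le A\,\varepsilon\,|x|^2\ln(2+I/\varepsilon).\tag{11}
$$

With $\varepsilon=A\delta I$ this is Eq. (4). Equation (5) follows from Eq. (3) and the asymptotics of $a(x)$.

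For (c) we adapt the moment method of Cox and Griffeath [7] and use the following result of theirs. Start $n$ coalescing planar walks at mutual distances of order $R^\alpha$, and let $\beta>\alpha$. As $R\to\infty$, the number left at time $R^{2\beta}$ converges in law to $N(\ln(\beta/\alpha))$. Here $N$ starts at $n$ and jumps from $k$ to $k-1$ at rate $k(k-1)/2$.

Put $\Phi(S)=\langle\prod_{x\in S}\phi(x)\rangle$ for a set $S$ of at most $n$ sites. The voter rates act on $\Phi$ as $w$ times the generator of coalescing walks $S_t$ [5]. The true rates differ from this action by at most $nw\varepsilon$. Hence

$$
|\Phi(S)-\mathbb E\,\Phi(S_t)|\le n\varepsilon t.\tag{12}
$$

The moment $\langle U_\alpha^n\rangle$ is the mean of $\Phi(S)$ when $S$ consists of $n$ independent samples from $p_{\delta^{-2\alpha}}$. Fix $\beta\in(\alpha,1/2)$, and set $t=\delta^{-2\beta}$ and $t'=t/\ln t$. Run the coalescing walks for time $t'+t$. The error in Eq. (12) tends to zero because $\varepsilon\le A\delta$.

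At time $t'$ the number of walkers converges in law to $N(\ln(\beta/\alpha))$, by the quoted result and monotonicity in time. Later meetings have vanishing probability. Indeed, two independent walks spend an expected time $O(\ln\ln t)$ together during $[t',4t]$, whereas a meeting in $[t',t'+t]$ would contribute an expected time of order $\ln t$.

At time $t'$ the survivors lie within $o(\sqrt t)$ of the origin with probability tending to one. Their final positions are therefore asymptotically independent samples from $p_t$, in total variation. Consequently,

$$
\langle U_\alpha^n\rangle=\mathbb E\,\big\langle U_\beta^{\,N(\ln(\beta/\alpha))}\big\rangle+o(1).
$$

By the duality $\mathbb E[Y(s)^n\mid Y(0)=y]=\mathbb E\,y^{N(s)}$, any limit law of $U_\beta$ determines that of $U_\alpha$ through the Fisher–Wright evolution over the time $\ln(\beta/\alpha)$. Choose a subsequence along which $U_\beta$ converges for a sequence of values $\beta\uparrow1/2$. Taking for $Y(0)$ a limit point of these laws proves (c).

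These results exclude Ising scaling. At $|x|=\delta^{-\alpha}$ with $\alpha<1/2$, Eq. (5) gives $G/m\ge1-2\alpha-o(1)$. The Ising form $G/m\sim|x|^{-1/4}$ would instead tend to zero, as would any such form with anomalous dimension $\eta>0$. Equation (4) also predicts ratios with no adjustable parameter:

$$
H(1,1)/I\to4/\pi,\qquad H(2,0)/I\to4-8/\pi .
$$

Equations (8)–(12) hold for all $\sigma$, $K$ and $\tau$. Outside our two regions, suppose that defectors vanish at least linearly, so that $\varepsilon=O(\delta)$. Then (c) remains true, and Eqs. (10) and (11) give $G\ge m(1-2\alpha)-o(1)$ at $|x|=\delta^{-\alpha}$. Thus, for any parameters, linear extinction of defectors is incompatible with Ising correlations at finite frequencies of cooperators and loners.

A heuristic argument, which is not part of the proofs, suggests why the data looked Ising-like. Suppose the logarithm in Eq. (5) is cut off at the measured length $\xi\sim1/\delta$ and that $I\sim1/\ln(1/\delta)$. Then $\chi\sim I\xi^2\sim\delta^{-2}/\ln(1/\delta)$, whose local exponent is $2-1/\ln(1/\delta)$. At $\delta=0.035$, the value used for the snapshot in Ref. [3], this equals $1.70$, close to the fitted $1.72$.

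Several questions remain open. We constrain every stationary state but do not prove that a co-existing one exists. We do not control distances beyond $\delta^{-1/2}$ or derive the equal frequencies of cooperators and loners. Our bound on $b$ extends to the total frequency of defectors only if a finite fraction of them is exposed, as the small islands seen in Ref. [3] suggest.

To conclude, we have shown that the onset of cooperation in the spatial voluntary PGG has voter statistics rather than Ising statistics, including at the parameters for which the Ising analogy was proposed. Near the threshold, exposed defectors are sustained only by the small surplus that cooperators earn at their borders with loners. They are then too rare to disturb the almost neutral competition between these two strategies on scales below $\delta^{-1/2}$.

---

[1] R. Axelrod and W. D. Hamilton, Science **211**, 1390 (1981).

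[2] C. Hauert, S. De Monte, J. Hofbauer, and K. Sigmund, Science **296**, 1129 (2002); J. Theor. Biol. **218**, 187 (2002).

[3] G. Szabó and C. Hauert, Phys. Rev. Lett. **89**, 118101 (2002).

[4] G. Szabó and C. Hauert, arXiv:cond-mat/0208478; G. Szabó and G. Fáth, Phys. Rep. **446**, 97 (2007).

[5] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).

[6] L. Frachebourg and P. L. Krapivsky, Phys. Rev. E **53**, R3009 (1996).

[7] J. T. Cox and D. Griffeath, Ann. Probab. **14**, 347 (1986).

[8] I. Dornic, H. Chaté, J. Chave, and H. Hinrichsen, Phys. Rev. Lett. **87**, 045701 (2001).

[9] M. A. Javarone and F. Battiston, arXiv:1605.08690; Y. Takiguchi and K. Nemoto, arXiv:2603.05001.

[10] J. T. Cox, R. Durrett, and E. A. Perkins, arXiv:1103.1676; R. Durrett, arXiv:1406.5876.

[11] F. Spitzer, *Principles of Random Walk* (Springer, New York, 1976); G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, Cambridge, 2010).
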